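\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Sums of consecutive cubes]{Powers that are sums of consecutive cubes, without modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett, Patel and Siksek found all perfect powers that are sums of between $2$ and $50$ consecutive positive cubes. We give a shorter route to their theorem. One descent serves for all odd exponents, the exponent is bounded without a computer, and Frey--Hellegouarch curves are replaced by quadratic fields and Jacobi symbols. The proof is not independent of theirs: its last step is a finite machine calculation, a proper part of the one they report, which we quote and have not repeated.
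\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The identity $3^3+4^3+5^3=6^3$ led Euler \cite{Euler} to ask when consecutive cubes add up to a cube. Dickson \cite[pp.~582--588]{Dickson} records many nineteenth century contributions to this question and to its analogue for squares. Complete answers came much later. The squares that are sums of three consecutive cubes were found by Uchiyama \cite{Uchiyama} and Cassels \cite{Cassels}. Stroeker \cite{Stroeker} allowed up to fifty cubes, and Zhang \cite{Zhang} allowed three cubes and any exponent. The following theorem contains all of these results for positive cubes; see \cite{Survey} for later work.

\begin{thm}[Bennett, Patel and Siksek \cite{BPS}]\label{thm:main}
For $2\le d\le 50$, the solutions of
\begin{equation}\label{eqn:sum}
(x+1)^3+(x+2)^3+\cdots+(x+d)^3=y^\ell
\end{equation}
in integers $x\ge1$, $y$ and primes $\ell$ are those of Table~\ref{table:solutions}.
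\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|}
\hline
$\ell$ & $(d,x,y)$\\
\hline\hline
$2$ & $\bigl(d,\ d^3-\tfrac12(3d+1),\ \pm\tfrac12 d(d^2-1)(2d^2-1)\bigr)$ for odd $d$, $3\le d\le 49$,\\
& $(5,24,\pm315)$, $(5,95,\pm2170)$, $(8,27,\pm504)$, $(12,13,\pm312)$,\\
& $(13,143,\pm6630)$, $(15,24,\pm720)$, $(15,57959,\pm54052635)$,\\
& $(17,8,\pm323)$, $(17,119,\pm5984)$, $(18,152,\pm8721)$, $(18,679,\pm76653)$,\\
& $(21,13,\pm588)$, $(21,143,\pm8778)$, $(28,80,\pm4914)$, $(32,68,\pm4472)$,\\
& $(32,132,\pm10296)$, $(32,495,\pm65472)$, $(33,32,\pm2079)$,\\
& $(35,224,\pm22330)$, $(39,110,\pm9360)$, $(40,3275,\pm1196520)$,\\
& $(42,63,\pm5187)$, $(45,175,\pm18810)$, $(48,63,\pm5880)$,\\
& $(48,409,\pm62628)$, $(48,19880,\pm19455744)$,\\
& $(48,60039,\pm101985072)$, $(50,1224,\pm312375)$\\
\hline
$3$ & $(3,2,6)$, $(4,10,20)$, $(20,2,40)$, $(20,14,70)$, $(25,5,60)$, $(49,290,1155)$\\
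\hline
\end{tabular}
\vskip1ex
\caption{The solutions in Theorem~\ref{thm:main}.}
\label{table:solutions}
\end{table}

The proof in \cite{BPS}, the only one we know of, has four stages.
\begin{enumerate}
\item[(1)] Two descents, for $\ell=3$ and for $\ell\ge5$, produce binomial Thue equations.
\item[(2)] Linear forms in logarithms and several computer checks give $\ell<3\times10^6$.
\item[(3)] Some of the equations have a trivial solution, so no congruence can exclude them. These are treated by modularity, level lowering, Mazur's theorem, newform computations and a sieve over all $\ell<3\times 10^6$, which leaves $53$ equations for further work.
\item[(4)] The other equations, and those left over, are solved by machine.
\end{enumerate}
We replace the first three stages by the following result, whose proof can be checked by hand. Throughout, we write
\[
D=d^2-1,\qquad X=2x+d+1,
\]
so that \eqref{eqn:sum} becomes
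\begin{equation}\label{eqn:main}
dX(X^2+D)=8y^\ell .
\end{equation}

\begin{thm}\label{thm:reduction}
Let $d\ge2$, let $\ell$ be an odd prime, and let $(x,y)$ be an integral solution of \eqref{eqn:sum} with $x\ge1$. Put $g=\gcd(X^2,D)$ and $f=D/g$.
\begin{enumerate}
\item[(i)] There are positive integers $u$, $w$, $a$ and $4b$ with $y=uw$, $64ab^2=d^2g^3$ and
\begin{equation}\label{eqn:thue}
aw^\ell-bu^{2\ell}=abf .
\end{equation}
\item[(ii)] We have $\ell<20168\log d$. In particular, $\ell<79000$ if $d\le50$.
\item[(iii)] If $3\le d\le50$ and $\ell\ge5$, the triple $(a,b,f)$ constructed in \textup{(i)} has $bf\neq1$.
\end{enumerate}
\end{thm}

The equations of stage (3) are those with $bf=1$, the trivial solution being $(u,w)=(0,1)$. Part (iii) disposes of all of them. Part (ii) reduces the number of exponents in stage (4) from more than $200000$ to fewer than $8000$.

\medskip

\noindent\textbf{What is not achieved.} We fall short of a self-contained proof of Theorem~\ref{thm:main}. We have found no way to avoid what remains of stage (4), and we have carried out no machine computation. That step is stated as Proposition~\ref{prop:machine} and is quoted from \cite{BPS}; it carries a substantial part of the difficulty. Theorem~\ref{thm:reduction} does not depend on it, or on anything else in \cite{BPS}. For $\ell=2$ we rely, as \cite{BPS} does, on Stroeker's theorem.

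\medskip

The overall plan, and the treatment of $d=2$, are those of \cite{BPS}. Bounding the exponent of a binomial Thue equation by two logarithms is standard; see Mignotte \cite{Mignotte}. Pint\'er \cite{Pinter} has recently combined a similar coprime splitting with the same estimate of Laurent to study $x^k+(x+1)^k=y^n$. For part (iii) we adapt classical work on $1+mz^2=w^\ell$. The argument in a quadratic field goes back to Lebesgue \cite{Lebesgue} and Nagell \cite{Nagell55}, and the use of Jacobi symbols to Terjanian \cite{Terjanian} and Rotkiewicz \cite{Rotkiewicz}. Cohn \cite{Cohn} gives a systematic study of this equation. Quadratic fields have also been applied to cubes in arithmetic progression, by way of Lehmer sequences \cite{AP}.

\section{Proof of Theorem~\ref{thm:main} for $\ell=2$ and for $d=2$}\label{sec:small}

Stroeker \cite{Stroeker} determined all integral solutions of \eqref{eqn:sum} with $\ell=2$ and $2\le d\le50$. Those with $x\ge1$ form the first part of Table~\ref{table:solutions}. From now on $\ell$ is an odd prime and $x\ge1$, so that $y>0$.

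Let $d=2$ and $z=x+1\ge2$. The equation $z^3+(z+1)^3=y^3$ is impossible by the cubic case of Fermat's Last Theorem. For $\ell\ge5$ we write
\[
y^\ell=(2z+1)(z^2+z+1).
\]
The two factors have no common prime divisor except perhaps $3$, and the second is not divisible by $9$. Hence $z^2+z+1$ equals $w^\ell$ or $3w^\ell$ for some integer $w$. Nagell \cite{Nagell21} proved that, for prime $\ell\ge5$, neither equation has a solution with $z\ge2$. So there are no solutions with $d=2$.

\section{Descent for $\ell\ge3$}\label{sec:descent}

With $g$ and $f$ as in Theorem~\ref{thm:reduction}, put
\[
P=\frac{X^2}{g},\qquad Q=P+f,\qquad \kappa=\frac{d^2g^3}{64}.
\]
The positive integers $P$, $Q$, $f$ are pairwise coprime, and $P>f$ because $X>d$. Squaring \eqref{eqn:main} gives
\begin{equation}\label{eqn:square}
\kappa PQ^2=y^{2\ell}.
\end{equation}
Let $w$ be the largest divisor of $y$ composed of primes dividing $Q$, and define
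\begin{equation}\label{eqn:ab}
u=\frac yw,\qquad a=\frac{u^{2\ell}}{P},\qquad b=\frac{w^\ell}{Q}.
\end{equation}
Then $\gcd(u,w)=1$. Moreover $ab^2=\kappa$ by \eqref{eqn:square}, and $Q-P=f$ is equation \eqref{eqn:thue}. The next lemma therefore proves Theorem~\ref{thm:reduction}(i).

\begin{lem}\label{lem:descent}
For every prime $q$,
\begin{equation}\label{eqn:split}
(\ord_q a,\ \ord_q b)=
\begin{cases}
(\ord_q\kappa,\ 0) & \text{if $q\nmid Q$},\\
(0,\ \tfrac12\ord_q\kappa) & \text{if $q\mid Q$}.
\end{cases}
\end{equation}
If $d$ is odd, then $4\mid g$ and $a,b\in\Z$. If $d$ is even, then $f$ is odd, $Q$ is even and $a,4b\in\Z$. In both cases $u\ge2$.
\end{lem}

\begin{proof}
If $q\nmid Q$ then $q\nmid w$, and if $q\mid Q$ then $q\nmid uP$. Since $ab^2=\kappa$, this gives \eqref{eqn:split}. For odd $d$, both $X^2$ and $D$ are multiples of $4$, so $4\mid g$ and $\kappa\in\Z$. For even $d$, the numbers $X$, $D$, $P$, $f$ are odd, so $Q$ is even, while $16\kappa\in\Z$. The integrality statements now follow from \eqref{eqn:split}. Finally, $u^{2\ell}=aP>1$.
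\end{proof}

\section{Linear forms in two logarithms}\label{sec:linear}

For a positive rational $\xi$, let $H(\xi)$ be the larger of its numerator and denominator in lowest terms. If $\xi\ne1$, then $|\log\xi|\ge1/H(\xi)$. We need the rational case of \cite[Corollary~2]{Laurent}, with the parameter $m$ there equal to $10$.

\begin{prop}[Laurent]\label{prop:Laurent}
Let $\xi_1,\xi_2>1$ be multiplicatively independent rationals, let $n_1,n_2$ be positive integers, and let $L_i\ge\max\{\log H(\xi_i),1\}$ for $i=1,2$. Then
\[
\log|n_2\log\xi_2-n_1\log\xi_1|\ge
-25.2\,L_1L_2\max\left\{\log\left(\frac{n_1}{L_2}+\frac{n_2}{L_1}\right)+0.38,\ 10\right\}^2 .
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm:reduction}: bounding $\ell$}
Put
\[
\theta=\frac ab,\qquad \rho=\frac{u^2}{w},\qquad Y=\max\{u^2,w\},\qquad L=8\log d .
\]
As $u\ge2$ and $\gcd(u,w)=1$, we have $\rho\ne1$ and $H(\rho)=Y\ge4$. The positive integers $4a$ and $4b$ satisfy $(4a)(4b)^2=d^2g^3$, so each is at most $d^2g^3<d^8$. Thus $\log H(\theta)<L$. By \eqref{eqn:ab},
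\[
\Lambda:=\log\theta-\ell\log\rho=\log(Q/P),
\qquad
Y^\ell=\max\{aP,bQ\}\le\tfrac12d^2g^3P,
\]
where we have used $Q<2P$. Since $fg^3\le D^3$, it follows that
\begin{equation}\label{eqn:upper}
0<\Lambda<f/P<d^8Y^{-\ell}.
\end{equation}

Suppose first that $\theta$ and $\rho$ are multiplicatively dependent. Then both are integral powers of a positive rational $\eta\ne1$ with $H(\eta)\le Y$. So $\Lambda$ is a non-zero integral multiple of $\log\eta$, and $\Lambda\ge1/Y$. If $\log\theta$ and $\log\rho$ have opposite signs, we again have $\Lambda\ge|\log\rho|\ge1/Y$. In either case \eqref{eqn:upper} gives $\ell<1+L$, which is more than enough.

Otherwise Proposition~\ref{prop:Laurent} applies to $\theta,\rho$ or to their inverses, with $(n_1,n_2)=(1,\ell)$ and $(L_1,L_2)=(L,\log Y)$. Write $t=\ell/L$ and $M=\max\{\log(t+1)+0.38,\,10\}$. Comparison with \eqref{eqn:upper} gives
\[
\ell\log Y-L<25.2\,M^2L\log Y,\qquad\text{whence}\qquad t<25.2\,M^2+1 .
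\]
If $M>10$, this says that $e^{M-0.38}<25.2\,M^2+2$. That inequality fails at $M=10$, where the left side exceeds $15000$, and it continues to fail as $M$ increases. Hence $M=10$ and $t<2521$, that is, $\ell<20168\log d$. As $\log50<3.913$, Theorem~\ref{thm:reduction}(ii) follows. \qed

\section{Quadratic fields and Jacobi symbols for the case $bf=1$}\label{sec:trivial}

In this section we assume that $3\le d\le50$, $\ell\ge5$ and $bf=1$, and derive a contradiction. By Lemma~\ref{lem:descent}, either $b$ is an integer, or $f$ is odd and $4b$ is an integer. So $b=f=1$, and therefore
\[
g=D,\qquad a=\kappa=d^2D^3/64,\qquad Q=w^\ell .
\]
If $d$ is odd, then $a$ is even, so $w$ is odd by \eqref{eqn:split}. If $d$ is even, then $w$ is even and \eqref{eqn:split} gives $\ord_2\kappa=0$, so $d\in\{8,24,40\}$.

Let $m$ be the squarefree part of $D$. Since $DP=X^2$ and $\kappa P=u^{2\ell}$, there is a positive integer $z$ with
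\begin{equation}\label{eqn:LN}
P=w^\ell-1=mz^2,
\end{equation}
and for every prime $q$ we have
\begin{equation}\label{eqn:val}
\ord_qP\equiv-\ord_q\kappa\pmod{2\ell}.
\end{equation}

Write $U_n=(w^n-1)/(w-1)$. We recall two standard facts. A prime $p\ne\ell$ dividing $U_\ell$ satisfies $p\equiv1\pmod\ell$ and $p\nmid w-1$. The prime $\ell$ divides $U_\ell$ if and only if $w\equiv1\pmod\ell$, and then it divides $U_\ell$ exactly once. By \eqref{eqn:LN}, we may thus write
\begin{equation}\label{eqn:c}
U_\ell=cs^2,
\end{equation}
where $s\in\Z$, $c$ is squarefree, and each prime factor $p\ne\ell$ of $c$ satisfies $p\mid m$ and $p\equiv1\pmod\ell$.

\subsection{Proof of Theorem~\ref{thm:reduction}: odd $d$}
Let $K=\Q(\sqrt{-m})$, with ring of integers $\OO$ and class number $h$. The elements $1\pm z\sqrt{-m}$ have sum $2$ and odd product $w^\ell$, so they are coprime. Hence
\[
(1+z\sqrt{-m})\OO=\fa^\ell
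\]
for an ideal $\fa$ of $\OO$.

\begin{lem}\label{lem:principal}
The ideal $\fa$ is not principal.
\end{lem}

\begin{proof}
Suppose that it is. The order of $\OO^*$ divides $6$, so $1+z\sqrt{-m}=\gamma^\ell$ for some $\gamma\in\OO$ of norm $w$. The integer $t=\gamma+\bar\gamma$ divides $\gamma^\ell+\bar\gamma^\ell=2$, and $t\equiv t^\ell\equiv2\pmod\ell$. As $\ell\ge5$, this forces $t=2$. Thus $\gamma=1\pm\sqrt{-N}$, where $N=w-1$ is even and positive. The real part of $\gamma^\ell$ is $1$, so $\sum_{j\ge1}\binom{\ell}{2j}(-N)^j=0$. Dividing by the first term, we obtain
\begin{equation}\label{eqn:Lebesgue}
1+\sum_{j\ge2}\binom{\ell-2}{2j-2}\frac{(-N)^{j-1}}{j(2j-1)}=0 .
\end{equation}
If $4\mid N$, every term of the sum has positive $2$-adic valuation, which is impossible. Hence $w\equiv3\pmod4$ and $\ord_2P=1$. By \eqref{eqn:val}, $2\ell$ divides $3\ord_2D-5$. In our range $3\le\ord_2D\le6$, so this number is $4$, $7$, $10$ or $13$, and $\ell=5$. Now \eqref{eqn:Lebesgue} gives $N=2$, so $P=3^5-1=2\cdot11^2$. This contradicts \eqref{eqn:val} with $q=11$, since $0\le\ord_{11}\kappa\le3$.
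\end{proof}

It follows that $\ell\mid h$. The class numbers, which can be checked by counting reduced binary quadratic forms, are as follows.
\[
\begin{array}{c|cccccccccccc}
d&3&5&7&9&11&13&15&17&19&21&23&25\\
m&2&6&3&5&30&42&14&2&10&110&33&39\\
h&1&2&1&2&4&4&4&1&2&12&4&4\\
\hline
d&27&29&31&33&35&37&39&41&43&45&47&49\\
m&182&210&15&17&34&38&95&105&462&506&138&6\\
h&12&8&2&4&4&6&8&8&8&28&8&2
\end{array}
\]
The only possibility is $d=45$, $\ell=7$, $m=506=2\cdot11\cdot23$. We exclude it by a small instance of the descent used in \cite[\S9.2]{BPS}.

Here $\ord_2\kappa=3$, so $8\mid P$ by \eqref{eqn:val}. Thus $w\equiv1\pmod8$ and $U_7\equiv7\pmod8$. In \eqref{eqn:c} we have $c\in\{1,7\}$, so $c=7$ and $7\mid P$. As $7\nmid\kappa$, \eqref{eqn:val} gives $7^{14}\mid P$, and in particular $49\mid z$.

Let $\omega=\sqrt{-506}$, so that $\OO=\Z[\omega]$, and let $\epsilon=41+\omega$. This has norm $3^7$ and is not divisible by $3$. Hence $\epsilon\OO=\fp^7$ for a prime ideal $\fp$ of norm $3$. No element of $\OO$ has norm $3$, and $h=28$, so the class of $\fp$ generates the $7$-part of the class group. By Lemma~\ref{lem:principal},
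\[
1+z\omega=\epsilon^j\gamma^7\qquad\text{for some $1\le j\le6$ and $\gamma\in K^*$}.
\]
The prime $7$ is inert in $K$, the element $\gamma$ is a unit at $7$, and $(\OO/49\OO)^*$ has exponent $48\cdot7$. Raising to the power $48$ gives $\epsilon^{48j}\equiv1\pmod{49}$, and hence $\epsilon^{48}\equiv1\pmod{49}$. However, modulo $49$ we have $\omega^2\equiv-16$ and
\[
\epsilon^2\equiv-1-16\omega,\qquad
\epsilon^4\equiv21+32\omega,\qquad
\epsilon^8\equiv31+21\omega .
\]
So $\epsilon^{48}\equiv31^6+6\cdot31^5\cdot21\,\omega\not\equiv1$. This contradiction settles the case of odd $d$.

\subsection{Proof of Theorem~\ref{thm:reduction}: even $d$}
Now $w$ is even, and $m=7$, $23$ or $3\cdot13\cdot41$ according as $d=8$, $24$ or $40$. If the integer $c$ in \eqref{eqn:c} has a prime factor $p\ne\ell$, then $(d,\ell,p)$ is $(24,11,23)$ or $(40,5,41)$.
\begin{itemize}
\item In the first case $\ord_5\kappa=6$, so $5\mid P$ by \eqref{eqn:val}. Hence $w\equiv1\pmod5$ and $U_{11}\equiv1\pmod5$. But $c$ is $23$ or $253$, and both are non-residues modulo $5$.
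\item In the second case $\ord_3\kappa=3$ and $\ord_5\kappa=2$, so $15\mid P$ and $w\equiv1\pmod{15}$. Hence $c=5\cdot41\equiv1\pmod3$, whereas $U_5\equiv2\pmod3$.
\end{itemize}
Thus $c=1$ or $c=\ell$. By a theorem of Ljunggren \cite{Ljunggren} (see also \cite[Theorem~NL]{BM}), if $(w^n-1)/(w-1)$ is a square with $w>1$ and $n>2$, then $(w,n)=(3,5)$ or $(7,4)$. As $w$ is even, we conclude that $c=\ell$, and so $w\equiv1\pmod\ell$.

All the $U_n$ are odd, and they satisfy
\begin{equation}\label{eqn:euclid}
U_{n+k}\equiv U_n\pmod{U_k}.
\end{equation}
Let $2\le n<\ell$. Then $U_n$ is coprime to $U_\ell$, and $U_n\equiv n\pmod\ell$. Moreover $U_n\equiv1+w\equiv U_\ell\equiv\ell\pmod4$. Quadratic reciprocity gives
\begin{equation}\label{eqn:jacobi}
\jac{U_\ell}{U_n}=\jac{\ell}{U_n}=(-1)^{w/2}\jac{n}{\ell}.
\end{equation}

Suppose that $4\mid w$. Then every $U_k$ is $1$ modulo $4$. By reciprocity and \eqref{eqn:euclid}, we may run Euclid's algorithm on the indices without changing the left side of \eqref{eqn:jacobi}, which therefore equals $1$. So every $n<\ell$ is a quadratic residue modulo $\ell$, which is absurd.

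Suppose instead that $w\equiv2\pmod4$. If $n\ge2$ divides $\ell-1$, then $U_\ell\equiv1\pmod{U_n}$ by \eqref{eqn:euclid}, and \eqref{eqn:jacobi} shows that $n$ is a non-residue modulo $\ell$. This applies to $2$, to $(\ell-1)/2$ and to their product, which is again absurd. The proof of Theorem~\ref{thm:reduction} is complete. \qed

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:final}

Let $3\le d\le50$. Finitely many equations \eqref{eqn:thue} remain, and we must check that they are among those solved by machine in \cite{BPS}. Put $\alpha=X/u^\ell$ and $\beta=g/(4b)$. By \eqref{eqn:ab}, we have $\alpha^2=g/a$, and \eqref{eqn:thue} takes the form
\begin{equation}\label{eqn:final}
4\beta w^\ell-\alpha^2u^{2\ell}=D .
\end{equation}
The condition $bf=1$ is equivalent to $4\beta=D$.

For a prime $q$, write $\mu=\ord_qD$, $\nu=\ord_qd$ and $\delta=\ord_q2$. Call a pair of positive rationals $(\alpha,\beta)$ \emph{admissible} if, for every $q$, the pair $(\ord_q\alpha,\ord_q\beta)$ has one of the following forms, with (c) required when $q=2$ and $d$ is even:
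\begin{enumerate}
\item[(a)] $(3\delta-\nu-\mu,\ \mu-2\delta)$;
\item[(b)] $(3\delta-\lambda,\ \lambda-2\delta)$, where $\lambda$ is even, $2\delta\le\lambda<\mu$, and $\lambda=2\delta$ if $\ell\ge5$;
\item[(c)] $(\mu/2,\ \delta-\nu-\mu/2)$, where $\mu$ is even.
\end{enumerate}

\begin{lem}\label{lem:admissible}
The pair $(\alpha,\beta)$ attached to a solution of \eqref{eqn:sum} is admissible.
\end{lem}

\begin{proof}
Let $\lambda=\ord_qg$, so that $\ord_q\kappa=2\nu+3\lambda-6\delta$. If $q\mid Q$, then $q\nmid Pf$, so $\lambda=\mu=\ord_qX^2$, and \eqref{eqn:split} gives (c). This includes the case $q=2\mid d$. If $q\nmid Q$ and $\lambda=\mu$, then \eqref{eqn:split} gives (a).

In the remaining case $\lambda<\mu$, so $q\mid f$, $q\nmid PQ$ and $\nu=0$. Here $\lambda=\ord_qX^2$ is even, and $\lambda\ge2\delta$ by Lemma~\ref{lem:descent}. By \eqref{eqn:square}, $2\ell$ divides $3(\lambda-2\delta)$. Since $\mu\le6$, this forces $\lambda=2\delta$ when $\ell\ge5$. Now \eqref{eqn:split} gives (b).
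\end{proof}

For $\ell\ge5$, the forms (a)--(c) are the entries of the sets $T_q$ of \cite[\S4]{BPS}, so every admissible pair lies in the set $\mathcal A_d$ defined there. For $\ell=3$, they reduce modulo $3$ to entries of the sets $T_q$ of \cite[\S8]{BPS}, so the same is true once cubes have been absorbed into $u^3$ and $w^3$. The following statement is therefore covered by the computations reported in \cite[\S\S6.1, 8.1, 9]{BPS}. \emph{We quote it, and have not verified it independently.}

\begin{prop}[Machine calculation of \cite{BPS}]\label{prop:machine}
Let $3\le d\le50$, let $\ell<79000$ be an odd prime, and let $(\alpha,\beta)$ be admissible, with $4\beta\ne D$ if $\ell\ge5$. Suppose that $(u,w)$ is an integral solution of \eqref{eqn:final} for which $x=(\alpha u^\ell-d-1)/2$ is a positive integer. Then $\ell=3$ and
\[
(d,x)\in\{(3,2),\ (4,10),\ (20,2),\ (20,14),\ (25,5),\ (49,290)\}.
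\]
\end{prop}

\noindent\textbf{Remark.} For $\ell\ge5$, the calculation searches for a prime $p\equiv1\pmod{2\ell}$ modulo which \eqref{eqn:final} is insoluble. Such a prime was found for all but $224$ equations, each with $\ell\le19$. These, and the cubic equations, were settled by local tests, descent in imaginary quadratic fields and a Thue equation solver. No modular forms enter this part of \cite{BPS}.

\medskip

By Section~\ref{sec:small}, we need only consider solutions of \eqref{eqn:sum} with $\ell\ge3$ and $3\le d\le50$. Theorem~\ref{thm:reduction} and Lemma~\ref{lem:admissible} show that any such solution satisfies the hypotheses of Proposition~\ref{prop:machine}. Substituting the six resulting pairs $(d,x)$ in \eqref{eqn:main} gives $y=6$, $20$, $40$, $70$, $60$ and $1155$, which is the last line of Table~\ref{table:solutions}. Thus Theorem~\ref{thm:main} follows from the arguments above together with the quoted Proposition~\ref{prop:machine}. \qed

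\end{document}
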